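\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbf k}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\nd}{\mathrm{nd}}
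\newcommand{\full}{\mathrm{full}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Representations of arbitrary Leavitt path algebras]{Moduli of representations of Leavitt path algebras of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the row-finiteness hypothesis from the Brothier--Wijesena equivalence between representations of a quiver algebra $A$ and of the Leavitt path algebra $L$.
This is done by attaching a space of germs to each infinite emitter.
For every graph and every field we classify the simple $L$-modules with nonzero $A$-socle, determine the non-projective finitely presented simple $L$-modules, and construct moduli spaces.
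The equivalence extends to algebraic Cuntz--Pimsner rings.
\end{abstract}

\maketitle

\section*{Introduction}

A directed graph $\Ga$ and a field $\bk$ determine a quiver algebra $A$ and a Leavitt path algebra $L$ \cite{AA05,AMP07}.
For finite graphs, Ara and Brustenga described the finitely presented $L$-modules of finite length by means of finite-dimensional $A$-modules \cite{Ara04,AB10}.
For row-finite graphs, Ko\c{c} and \"Ozayd{\i}n showed that $\Rep(L)$ is a Serre quotient of $\Rep(A)$ \cite{KO20}.
Brothier and Wijesena, building on Jones' technology \cite{Jones18}, then proved for row-finite graphs that the \emph{full} and \emph{nondegenerate} $A$-modules form a category equivalent to a full subcategory $\Rep_\cS(L)$ of $\Rep(L)$ \cite[Theorems A and D]{BW24}.
From this they derived moduli spaces of simple $L$-modules when $\bk$ is algebraically closed of characteristic $0$.

Infinite emitters are left as an unresolved difficulty in \cite[Section 4.2]{BW24}.
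More recently, \'Anh pointed out that in their presence the usual Gabriel topology is not available and that induction from $A$ to $L$ does not preserve simplicity \cite{Anh26}.
In fact, non-isomorphic $L$-modules may then be isomorphic over $A$, so that no functor on $\Rep(A)$ can undo restriction (Example \ref{ex:restriction}).
Moreover, an $L$-module generated by a finite-dimensional $A$-submodule may have no smallest generating $A$-submodule (Example \ref{ex:germ}).

This article treats all graphs, with no assumption of finiteness or countability.
The idea is to supplement a quiver representation $V$ at each infinite emitter $\nu$ with a \emph{germ space} $V_\nu^\infty$ and a factorisation
$$V_\nu\to V_\nu^\infty\to \prod_{se=\nu}V_{re}\Big/\bigoplus_{se=\nu}V_{re}$$
of the map given by the edges.
Such data are the modules over an explicit algebra $B$.
For row-finite graphs nothing is added and $\Rep(B)\simeq\Rep(A)$.
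On $B$-modules the operation of growing trees is an exact functor, even when the carets are infinite.
Iterating it gives $\Pi:\Rep(B)\to\Rep(L)$, and there is a forgetful functor $\Lambda$ in the other direction.

We keep the terminology of \cite{BW24}.
A submodule of $V$ is \emph{complete} if $\Pi$ turns its inclusion into an isomorphism.
The class $\cS$ consists of the modules $V$ with a smallest complete submodule $\Sigma(V)$, and $\Rep_\cS(L)$ is its essential image under $\Pi$.
A module is \emph{full} if it has no proper complete submodule, and \emph{nondegenerate} if the canonical map $V\to\Lambda\Pi(V)$ is injective.

\begin{letterthm}\label{thm:A}(Proposition \ref{prop:Pi} and Theorem \ref{theo:main})
Let $\Ga$ be any directed graph and $\bk$ any field.
\begin{enumerate}
\item The functor $\Pi$ is exact and left adjoint to $\Lambda$, and $\Pi\circ\Lambda\simeq\id$. Hence $\Rep(L)$ is a Serre quotient of $\Rep(B)$.
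\item The functors $\Pi$ and $\Sigma\circ\Lambda$ are mutually inverse equivalences between the category $\Rep^\nd_\full(B)$ of full nondegenerate $B$-modules and $\Rep_\cS(L)$.
\item The category $\Rep_\cS(L)$ is closed under quotients and direct sums. It contains every $L$-module generated by artinian $A$-submodules, for instance by finite-dimensional ones.
\end{enumerate}
\end{letterthm}

For row-finite graphs, item (2) is the theorem of Brothier and Wijesena.
The equivalence preserves and reflects simplicity and indecomposability.
For simple modules the germs can be eliminated from the statement.
Write $S_\nu$ for the one-dimensional $A$-module at the vertex $\nu$ on which all edges act by zero.

\begin{letterthm}\label{thm:B}(Theorems \ref{theo:simple} and \ref{theo:fp})
Let $\Ga$ be any directed graph and $\bk$ any field.
\begin{enumerate}
\item A simple $L$-module lies in $\Rep_\cS(L)$ if and only if its $A$-socle is nonzero. Taking the $A$-socle is a bijection from the classes of these modules to the classes of simple $A$-modules other than the $S_\nu$ with $\nu$ regular. It preserves endomorphism rings.
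\item Every non-projective finitely presented simple $L$-module lies in $\Rep_\cS(L)$. These modules correspond exactly to the finite-dimensional simple $A$-modules on which the set of edges acting nontrivially is finite and nonempty.
\end{enumerate}
\end{letterthm}

The $A$-dimension of \cite{BW24} also extends, and for the modules above it is the dimension vector of the socle.
This leads to moduli spaces.

\begin{lettercor}\label{cor:C}(Theorem \ref{theo:moduli})
For any graph and any field there are $\bk$-schemes $\cM_d^L$, indexed by the nonzero finitely supported dimension vectors $d$, whose points of finite degree over $\bk$ are in bijection with the classes of simple $L$-modules of finite $A$-dimension.
If $\sum_e d_{se}d_{re}-\sum_\nu d_\nu^2+1$ is finite, then $\cM_d^L$ is empty or a smooth variety of that dimension.
Otherwise it is locally a product of vector bundles over a smooth variety.
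\end{lettercor}

Finally, the method applies beyond graphs.
The rings in the next statement include Cohn path algebras and the Leavitt path algebras of normal labelled spaces.

\begin{letterthm}\label{thm:D}(Theorem \ref{theo:CP})
Theorem \ref{thm:A} holds for the relative Cuntz--Pimsner ring $\cO$ of any system of unital bimodules satisfying condition (FS) over a ring with local units.
The simple modules in $\Rep_\cS(\cO)$ are classified by simple modules over the tensor ring.
\end{letterthm}

Sections \ref{sec:objects} to \ref{sec:classification} deal with graphs and Section \ref{sec:CP} with Cuntz--Pimsner rings.
The last two sections give examples and compare our results and methods with earlier ones.

\section{The main objects}\label{sec:objects}

Fix a field $\bk$.
Modules are unital right modules, and simple modules are nonzero.

\subsection{Graphs and their algebras}
Let $\Ga=(E^0,E^1,r,s)$ be a directed graph and put $E^1_\nu:=s^{-1}(\nu)$.
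A vertex $\nu$ is a \emph{sink}, \emph{regular}, or an \emph{infinite emitter} according to whether $E^1_\nu$ is empty, finite and nonempty, or infinite.
The quiver algebra $A$ has the paths as a basis, composed from left to right.
An $A$-module $U$ is thus a family of spaces $U_\nu=U\nu$ with maps $e:U_{se}\to U_{re}$.
The algebra $L$ is obtained by adjoining reverse edges $e^*$ subject to
$$e^*f=\delta_{e,f}\,re \quad(e,f\in E^1),\qquad \nu=\sum_{e\in E^1_\nu}ee^*\quad(\nu\text{ regular}).$$
It is spanned by the $pq^*$ with $p,q$ paths, and it is $\Z$-graded by $\deg(pq^*)=|p|-|q|$, see \cite{AAS17}.

\subsection{Quiver representations with germs}
We split each vertex in two and adjoin reverse edges only at the second copy.

\begin{definition}
Consider the graph with vertices $\nu,\hat\nu$ for $\nu\in E^0$ and arrows
$$c_\nu:\nu\to\hat\nu,\qquad a_e:\wh{se}\to re,\qquad b_e:re\to\wh{se}\qquad(\nu\in E^0,\ e\in E^1).$$
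The algebra $B$ is obtained from its quiver algebra by adjoining an inverse of $c_\nu$ for each sink $\nu$ and imposing
\begin{align}
b_ea_f&=\delta_{e,f}\,re &&\text{for } e,f\in E^1,\tag{B1}\\
\hat\nu&=\sum_{e\in E^1_\nu}a_eb_e &&\text{for } \nu \text{ regular}.\tag{B2}
\end{align}
For $V\in\Rep(B)$ we write $V_\nu:=V\nu$ and $\wh V_\nu:=V\hat\nu$, and we call $c_\nu:V_\nu\to\wh V_\nu$ the \emph{caret maps}.
The \emph{underlying $A$-module} is $V^\circ:=\bigoplus_\nu V_\nu$, where $e$ acts by $c_{se}a_e$.
\end{definition}

By (B1) the map $(v_e)_e\mapsto\sum_e v_eb_e$ is injective.
The \emph{germ space} $V_\nu^\infty$ is defined by the exact sequence
\begin{equation}\label{eq:germ}
0\to\bigoplus_{e\in E^1_\nu}V_{re}\to\wh V_\nu\to V_\nu^\infty\to0.
\end{equation}
The functor $V\mapsto V_\nu^\infty$ commutes with colimits, and it is exact by the snake lemma.
It vanishes if $\nu$ is regular and is isomorphic to $V\mapsto V_\nu$ if $\nu$ is a sink.
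At an infinite emitter, $y\mapsto(ya_e)_e$ induces a map from $V_\nu^\infty$ to $\prod_eV_{re}/\bigoplus_eV_{re}$, and $\wh V_\nu$ is the fibre product of $V_\nu^\infty$ and $\prod_eV_{re}$ over this quotient.
This is the description given in the introduction.

If $U\subset V^\circ$ is an $A$-submodule, then the $B$-submodule $\langle U\rangle$ that it generates has components $U_\nu$ and $U_\nu c_\nu+\sum_{e\in E^1_\nu}U_{re}b_e$. In particular,
\begin{equation}\label{eq:gen}
\langle U\rangle^\circ=U.
\end{equation}

Any $A$-module $U$ underlies a $B$-module $U^\flat$, defined as follows.
At a sink take $\wh U^\flat_\nu:=U_\nu$ and $c_\nu=\id$. At any other vertex take
$$\wh U^\flat_\nu:=\{(ue)_e:\ u\in U_\nu\}+\bigoplus_{e\in E^1_\nu}U_{re}\ \subset\ \prod_{e\in E^1_\nu}U_{re},$$
where $uc_\nu:=(ue)_e$, and $a_e,b_e$ are the coordinate projections and inclusions.
This is functorial in $U$, and $U^\flat=\langle U\rangle$.
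If $\Ga$ is row-finite, then $U\mapsto U^\flat$ and $V\mapsto V^\circ$ are mutually inverse equivalences.

For an $L$-module $W$, let $\Lambda(W)$ be the $B$-module with component $W\nu$ at both $\nu$ and $\hat\nu$, where $c_\nu,a_e,b_e$ act by $\id,e,e^*$.
Then $\Lambda(W)^\circ$ is the restriction of $W$ to $A$.
When the caret maps are identities, (B1) and (B2) are the defining relations of $L$.
Hence $\Lambda:\Rep(L)\to\Rep(B)$ is exact and fully faithful, and its essential image consists of the modules with bijective caret maps.

\subsection{The growth functor}
Given $V\in\Rep(B)$ we define a new $B$-module $TV$, whose action is denoted by $\bullet$.
Put $(TV)_\nu:=\wh V_\nu$.
Let $\wh{TV}_\nu$ be the quotient of $\wh V_\nu\oplus\bigoplus_{e\in E^1_\nu}\wh V_{re}$ by the relations
$$[vb_e]=[e,vc_{re}]\qquad(e\in E^1_\nu,\ v\in V_{re}).$$
Here $[y]$ is the class of $y\in\wh V_\nu$, and $[e,z]$ is the class of $z\in\wh V_{re}$ placed in the summand $e$.
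For $e,f\in E^1_\nu$ set
$$y\bullet c_\nu:=[y],\qquad z\bullet b_e:=[e,z],\qquad [y]\bullet a_f:=ya_fc_{rf},\qquad [e,z]\bullet a_f:=\delta_{e,f}z.$$
The action of $a_f$ is well-defined, since it sends both $[vb_e]$ and $[e,vc_{re}]$ to $\delta_{e,f}vc_{re}$.
Relation (B1) holds by definition.
Relation (B2) is clear on $[e,z]$, and on $[y]$ it reads $\sum_e[e,ya_ec_{re}]=\sum_e[ya_eb_e]=[y]$.
At a sink the map $y\mapsto[y]$ is bijective.
We thus have an additive endofunctor $T$ of $\Rep(B)$.
The same formulas show that
$$\eta_V:V\to TV,\qquad V_\nu\ni v\mapsto vc_\nu,\qquad \wh V_\nu\ni y\mapsto[y]$$
is a morphism of $B$-modules, natural in $V$.

\begin{proposition}\label{prop:T}
The pair $(T,\eta)$ has the following properties.
\begin{enumerate}
\item The morphism $\eta_V$ is an isomorphism on germ spaces.
\item The functor $T$ is exact and commutes with colimits.
\item We have $T(\eta_V)=\eta_{TV}$.
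\item The morphism $\eta_V$ is injective (resp.~bijective) if and only if all caret maps of $V$ are.
\end{enumerate}
\end{proposition}

\begin{proof}
Proof of (1).
The quotient of $\wh{TV}_\nu$ by all the $[e,z]$ is the quotient of $\wh V_\nu$ by all the $vb_e$.

Proof of (2).
By (1), the sequence \eqref{eq:germ} for $TV$ is a natural exact sequence
\begin{equation}\label{eq:germT}
0\to\bigoplus_{e\in E^1_\nu}\wh V_{re}\to\wh{TV}_\nu\to V_\nu^\infty\to0.
\end{equation}
Its outer terms are exact functors of $V$ that commute with direct sums, and therefore so is the middle term.
The same is true of $(TV)_\nu=\wh V_\nu$.

Proof of (3).
Both morphisms are given on $(TV)_\nu=\wh V_\nu$ by $y\mapsto[y]$, and these spaces generate the $B$-module $TV$.

Proof of (4).
On $V_\nu$ the morphism $\eta_V$ is the caret map.
On $\wh V_\nu$ it is the middle arrow of a morphism from \eqref{eq:germ} to \eqref{eq:germT} whose outer arrows are $\bigoplus_ec_{re}$ and the identity.
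Apply the five lemma.
\end{proof}

\subsection{From $\Rep(B)$ to $\Rep(L)$}
Item (3) says that $(T,\eta)$ is well-pointed in the sense of Kelly \cite{Kelly80}, and we use his construction of a reflection. Set
$$T^\infty V:=\varinjlim\big(V\xrightarrow{\eta_V}TV\xrightarrow{\eta_{TV}}T^2V\to\cdots\big).$$
By (2) and (3), the module $T(T^\infty V)$ is the direct limit of the same system with its first term removed, and $\eta_{T^\infty V}$ is induced by the connecting maps.
Hence $\eta_{T^\infty V}$ is bijective, and so are the caret maps of $T^\infty V$.
We may therefore identify $T^\infty V$ with $\Lambda(\Pi(V))$, where $\Pi(V):=(T^\infty V)^\circ$ and $e^*$ acts by $b_ec_{se}^{-1}$.
This defines a functor $\Pi:\Rep(B)\to\Rep(L)$ and a natural \emph{canonical map} $j_V:V\to\Lambda\Pi(V)$.

\begin{proposition}\label{prop:Pi}
The functor $\Pi$ is exact, and it is left adjoint to $\Lambda$ with unit $j$.
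The counit $\Pi\Lambda(W)\to W$ and the morphism $\Pi(j_V)$ are isomorphisms for all $W$ and $V$.
Moreover, $\Pi$ induces an equivalence $\Rep(B)/\ker(\Pi)\simeq\Rep(L)$.
\end{proposition}

\begin{proof}
The functor $\Lambda\Pi=T^\infty$ is a direct limit of exact functors, and $\Lambda$ reflects exactness. Thus $\Pi$ is exact.

Let $X=\Lambda(W)$, so that $\eta_X$ is invertible.
Any $\theta:V\to X$ factors as $\theta=\eta_X^{-1}\circ T(\theta)\circ\eta_V$.
If $\phi:TV\to X$ satisfies $\phi\circ\eta_V=0$, then
$$\eta_X\circ\phi=T(\phi)\circ\eta_{TV}=T(\phi\circ\eta_V)=0,$$
so $\phi=0$.
Hence $\eta_V$ induces a bijection $\Hom(TV,X)\to\Hom(V,X)$.
Passing to the limit, $j_V$ induces a bijection $\Hom(T^\infty V,X)\to\Hom(V,X)$.
Since $\Lambda$ is fully faithful, this is the required adjunction and its counit is invertible.
The triangle identity shows that $\Pi(j_V)$ is invertible.

Finally, an exact functor of abelian categories with a fully faithful right adjoint identifies its target with the Serre quotient by its kernel \cite[Chapter III]{Gabriel62}.
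\end{proof}

\begin{remark}
By \eqref{eq:germ} and induction, $(T^kV)_\nu$ is an iterated extension of the spaces $V_{rp}$ with $|p|=k$ and $V^\infty_{rp}$ with $|p|<k$, where $p$ runs over the paths starting at $\nu$.
One may picture a decorated tree as in \cite{BW24}, with vectors at the leaves and now also germs at the inner nodes.
\end{remark}

\section{Complete, full and nondegenerate modules}\label{sec:complete}

We transfer the notions of \cite[Section 2]{BW24} to $B$-modules.

\subsection{Complete submodules and degeneracy}

\begin{definition}
A $B$-module $V$ is \emph{null} if $\Pi(V)=0$, and \emph{nondegenerate} if $j_V$ is injective.
A submodule $V_c\subset V$ is \emph{complete} if $V/V_c$ is null, or equivalently if $\Pi(V_c)\to\Pi(V)$ is an isomorphism.
\end{definition}

For $V\subset\Lambda(W)$, the $L$-submodule \emph{generated} by $V$ is the smallest $W_0\subset W$ with $V\subset\Lambda(W_0)$.

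\begin{proposition}\label{prop:complete}
Let $V\in\Rep(B)$ and $W\in\Rep(L)$.
\begin{enumerate}
\item Null modules are closed under submodules, quotients and extensions. Completeness is transitive and is preserved by preimages.
\item The kernel of $j_V$ is the largest null submodule of $V$, and the image of $j_V$ is complete.
\item If $V\subset\Lambda(W)$, then $\Pi(V)\to W$ is an isomorphism onto the submodule generated by $V$. In particular, $V$ is complete in $\Lambda(W)$ if and only if it generates $W$.
\item The module $V$ is nondegenerate if and only if its caret maps are injective. In particular, submodules of $\Lambda(W)$ are nondegenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) follows from the exactness of $\Pi$.

Proof of (2).
Since $\Pi(j_V)$ is invertible, the kernel and cokernel of $j_V$ are null.
By adjunction a null module has no nonzero morphism to $\Lambda\Pi(V)$.

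Proof of (3).
The map $\Pi(V)\to\Pi\Lambda(W)\simeq W$ is injective by exactness.
By adjunction its image lies in $W_0$ exactly when $V\subset\Lambda(W_0)$.

Proof of (4).
The map $j_V$ factors through $\eta_V$.
Conversely, if $\eta_V$ is injective, then so is each $\eta_{T^kV}=T^k(\eta_V)$, and hence so is $j_V$.
Now use Proposition \ref{prop:T}(4).
\end{proof}

Completeness can also be tested without computing $\Pi$.

\begin{proposition}\label{prop:null}
A $B$-module $V$ is null if and only if its germ spaces vanish and each $v\in V^\circ$ is killed by all sufficiently long paths.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:T}(1), the map $j_V$ is an isomorphism on germ spaces.

If $V$ is null, its germ spaces therefore vanish, and each $v\in V^\circ$ has zero image in some $T^kV$.
For any $X$, the vectors of $X^\circ\cap\ker(\eta_X)$ are killed by all edges.
By induction on $k$ we get $vp=0$ for $|p|\geq k$.

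Conversely, assume the two conditions and put $W=\Pi(V)$.
The germ spaces of $\Lambda(W)$ vanish, so each $w\in W$ is a finite sum $\sum_e(we)e^*$.
Thus no nonzero vector of $W$ is killed by all paths of a given length, and $j_V$ vanishes on $V^\circ$.
By \eqref{eq:germ} we have $V=\langle V^\circ\rangle$. Hence $V=\ker(j_V)$ is null.
\end{proof}

\subsection{Full modules}

\begin{definition}
A $B$-module is \emph{full} if it has no proper complete submodule, that is, no nonzero null quotient.
The class $\cS$ consists of the $B$-modules $V$ having a smallest complete submodule, denoted $\Sigma(V)$.
We write $\Rep^\nd_\full(B)$ for the full subcategory of full nondegenerate modules, and $\Rep_\cS(L)$ for the full subcategory of $L$-modules isomorphic to some $\Pi(V)$ with $V\in\cS$.
\end{definition}

\begin{proposition}\label{prop:S}
Let $V,V'\in\Rep(B)$.
\begin{enumerate}
\item If $V$ is full, then the image of any $\theta:V\to V'$ lies in every complete submodule of $V'$. Quotients and sums of full modules are full.
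\item A complete submodule is the smallest one if and only if it is full. Restriction of morphisms makes $\Sigma$ a functor on $\cS$.
\item If $V\in\cS$, then $\Lambda\Pi(V)\in\cS$ and $\Sigma\Lambda\Pi(V)=j_V(\Sigma(V))$.
\item If the $A$-module $V^\circ$ is artinian, then $V\in\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proof of (1).
The preimage of a complete submodule is complete, hence equal to $V$.
Applying this to a quotient map, or to the inclusions of the terms of a sum, gives the second assertion.

Proof of (2).
A smallest complete submodule is full by transitivity.
The converse and the functoriality follow from (1).

Proof of (3).
The module $j_V(\Sigma(V))$ is full by (1).
It is complete in $j_V(V)$, which is complete in $\Lambda\Pi(V)$. Apply (2).

Proof of (4).
Choose a complete $V_1\subset V$ with $V_1^\circ$ minimal.
If $V_2\subset V_1$ is complete, then $V_2$ is complete in $V$, so $(V_1/V_2)^\circ=0$.
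The caret maps of $V_1/V_2$ are then injective, so this module is both nondegenerate and null.
Hence $V_2=V_1$, and $V_1$ is full.
\end{proof}

\section{Classification of representations of Leavitt path algebras}\label{sec:classification}

\subsection{The equivalence of categories}

\begin{theorem}\label{theo:main}
For any graph, the functors
$$\Pi:\Rep^\nd_\full(B)\to\Rep_\cS(L)\quad\text{and}\quad\Sigma\circ\Lambda:\Rep_\cS(L)\to\Rep^\nd_\full(B)$$
are mutually inverse equivalences.
The category $\Rep_\cS(L)$ is closed under quotients and direct sums, and it contains every $L$-module generated by artinian $A$-submodules.
\end{theorem}

\begin{proof}
If $W\in\Rep_\cS(L)$, then $\Sigma\Lambda(W)$ exists and is full by Proposition \ref{prop:S}.
It is nondegenerate by Proposition \ref{prop:complete}(4).
Since it is complete, the natural map $\Pi\Sigma\Lambda(W)\to W$ is an isomorphism.
If $V$ is full and nondegenerate, then $j_V$ is a natural isomorphism from $V$ onto $j_V(V)$, and $j_V(V)=\Sigma\Lambda\Pi(V)$ by Proposition \ref{prop:S}(3).
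This proves the equivalence.

By Propositions \ref{prop:complete}(3) and \ref{prop:S}, a module $W$ lies in $\Rep_\cS(L)$ exactly when it is generated by full submodules of $\Lambda(W)$.
This property passes to quotients and direct sums.
If $U\subset W$ is an artinian $A$-submodule, then $\langle U\rangle\subset\Lambda(W)$ lies in $\cS$ by \eqref{eq:gen} and Proposition \ref{prop:S}(4).
The full module $\Sigma(\langle U\rangle)$ generates the same $L$-submodule as $U$, which gives the last assertion.
\end{proof}

\begin{remark}
Let $\Ga$ be row-finite and identify $\Rep(B)$ with $\Rep(A)$.
Then $\Lambda$ is restriction, so its left adjoint $\Pi$ is $-\ot_AL$.
This is the functor of Brothier and Wijesena \cite[Section 6.1]{BW24}.
Our definitions therefore agree with theirs, and Theorem \ref{theo:main} contains their Theorems A and D(1).
\end{remark}

\subsection{Simplicity and indecomposability}
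A simple $B$-module is either null, or both full and nondegenerate. This follows from Proposition \ref{prop:complete}(2).

\begin{theorem}\label{theo:lattice}
Let $V\in\Rep(B)$ and $W=\Pi(V)$.
\begin{enumerate}
\item The map $V_0\mapsto\Pi(V_0)$ is an order isomorphism from the submodules $V_0\subset V$ with $V/V_0$ nondegenerate to the submodules of $W$.
\item If $V$ is full and nondegenerate, then $W$ is simple (resp.~indecomposable) if and only if $V$ is.
\item If $V$ has finite length, then the length of $W$ is the number of non-null composition factors of $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proof of (1).
Given $W_0\subset W$, let $V_0$ be the kernel of $V\to\Lambda(W/W_0)$.
Then $V/V_0$ is nondegenerate.
The functor $\Pi$ turns this morphism into the quotient map $W\to W/W_0$, so $\Pi(V_0)=W_0$.
Conversely, let $V/V_0$ be nondegenerate and put $W_0=\Pi(V_0)$.
Then $V\to\Lambda(W/W_0)$ is the quotient map onto $V/V_0$ followed by the injection $j_{V/V_0}$, so its kernel is $V_0$.

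Proof of (2).
If $V$ is simple, then so is $W$ by (1).
If $W$ is simple and $0\neq V_0\subset V$, then $\Pi(V_0)\neq0$ by nondegeneracy.
Thus $V_0$ is complete, and $V_0=V$ by fullness.
Indecomposability is detected by idempotent endomorphisms, and $\End(V)\simeq\End(W)$ by Theorem \ref{theo:main}.

Item (3) follows from (2) and the exactness of $\Pi$.
\end{proof}

For an infinite emitter $\nu$, let $G_\nu$ be the one-dimensional $B$-module concentrated at $\hat\nu$. It consists of a single germ.

\begin{lemma}\label{lem:simple}
Up to isomorphism, the simple $B$-modules are the $G_\nu$ with $\nu$ an infinite emitter and the $U^\flat$ with $U$ a simple $A$-module.
The degenerate ones are the $S_\nu^\flat$ with $\nu$ not a sink.
\end{lemma}

\begin{proof}
A nonzero submodule of $U^\flat$ meets $U$ nontrivially, as one sees by applying some $a_e$ or $c_\nu^{-1}$.
Since $U$ generates $U^\flat$, the module $U^\flat$ is simple whenever $U$ is.

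Let $V$ be simple and put $U=V^\circ$.
If $U=0$, then $\wh V_\nu=0$ at sinks and regular vertices and all arrows act by zero. So $V$ is one of the $G_\nu$.
If $U\neq0$, then $U$ is simple by \eqref{eq:gen}, and $V=\langle U\rangle$.
Consider the map that is the identity on $U$ and sends $y\in\wh V_\nu$ to $(ya_e)_e$, or to $yc_\nu^{-1}$ at a sink.
It is a nonzero morphism $V\to U^\flat$, hence an isomorphism.

The caret maps of $G_\nu$ are injective.
Those of $U^\flat$ fail to be injective exactly when, for some non-sink $\nu$, a nonzero vector of $U_\nu$ is killed by all edges.
For simple $U$ this means $U\simeq S_\nu$.
\end{proof}

\begin{theorem}\label{theo:simple}
A simple $L$-module $W$ lies in $\Rep_\cS(L)$ if and only if it has a simple $A$-submodule.
This submodule is then unique, we denote it by $\soc_A(W)$, and $\End_L(W)\simeq\End_A(\soc_A(W))$.

The map $W\mapsto\soc_A(W)$ is a bijection from the classes of simple modules in $\Rep_\cS(L)$ to the classes of simple $A$-modules other than the $S_\nu$ with $\nu$ regular.
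Its inverse sends $S_\nu$ to $N_\nu:=\Pi(G_\nu)$ if $\nu$ is an infinite emitter, and any other $U$ to $\Pi(U^\flat)$.
\end{theorem}

\begin{proof}
A simple $A$-submodule of $W$ is artinian and generates $W$. So if one exists, then $W\in\Rep_\cS(L)$.

Conversely, by Theorems \ref{theo:main} and \ref{theo:lattice}, the functor $\Sigma\Lambda$ matches the simple modules in $\Rep_\cS(L)$ with the nondegenerate modules of Lemma \ref{lem:simple}.
It remains to compute socles and endomorphism rings in the two cases.

Suppose that $\Sigma\Lambda(W)=U^\flat$, and let $U'\subset W$ be a nonzero $A$-submodule.
Then $\langle U'\rangle$ generates $W$, so it is complete and contains $U^\flat$.
By \eqref{eq:gen} we get $U\subset U'$. Thus $\soc_A(W)=U$.
Moreover $\End_B(U^\flat)=\End_A(U)$, because $U^\flat$ is functorial in $U$ and generated by $U$.

Suppose that $\Sigma\Lambda(W)=G_\nu$.
Then $W$ is generated by a vector $w\in W\nu$ killed by all edges, so it is spanned by the $wq^*$ with $rq=\nu$.
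Given a nonzero $x=\sum_q\lambda_qwq^*$, take $p$ of maximal length with $\lambda_p\neq0$.
Then $xp=\lambda_pw$.
Thus $\soc_A(W)=\bk w\simeq S_\nu$, and both endomorphism rings are $\bk$.
\end{proof}

\subsection{The dimension function}

\begin{theorem}\label{theo:dim}
Let $W\in\Rep_\cS(L)$ and $V=\Sigma\Lambda(W)$.
Among the dimension vectors of the $A$-submodules generating $W$ there is a smallest one, the \emph{$A$-dimension} of $W$. It is given by
$$\dim_A(W)_\nu=\dim(V_\nu)+\dim\coker(V_\nu\to V_\nu^\infty).$$
If $\sum_\nu\dim_A(W)_\nu$ is finite, then $W$ has finite length.
If $W$ is simple, then $\dim_A(W)$ is the dimension vector of $\soc_A(W)$.
\end{theorem}

\begin{proof}
We have $V_\nu\subset\wh V_\nu\subset W\nu$.
By Proposition \ref{prop:null} and the exactness of germs, every complete submodule of $\Lambda(W)$ has the same germ spaces as $\Lambda(W)$.
If an $A$-submodule $U$ generates $W$, then $\langle U\rangle$ is complete.
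Hence $U_\nu$ contains $V_\nu$ and surjects onto $V_\nu^\infty$, which gives the lower bound.

To attain it, choose $X_\nu\subset\wh V_\nu$ mapping isomorphically onto the cokernel.
As $X_\nu e\subset V_{re}$, the space $U=\bigoplus_\nu(V_\nu\oplus X_\nu)$ is an $A$-submodule.
It generates $W$ because $V\subset\langle U\rangle$.

If the sum is finite, then $V^\circ\oplus\bigoplus_\nu V_\nu^\infty$ is finite-dimensional.
This expression is an exact functor that kills no nonzero $B$-module.
So $V$ has finite length, and then so does $W$.
For the last assertion, evaluate the formula on $U^\flat$ and $G_\nu$.
\end{proof}

We say that $W$ has \emph{finite $A$-dimension} when this sum is finite.
By Theorem \ref{theo:main}, these are exactly the $L$-modules generated by a finite-dimensional $A$-submodule.

\subsection{Finitely presented simple modules}
We need the following result of Ara and Brustenga \cite[Theorem 3.14]{AB10}: \emph{a finitely presented module over the quiver algebra of a finite graph has a projective submodule of finite codimension.}

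\begin{theorem}\label{theo:fp}
A simple $L$-module $W$ is finitely presented and not projective if and only if $W\simeq\Pi(U^\flat)$, where $U$ is a finite-dimensional simple $A$-module such that $F:=\{e\in E^1:\ Ue\neq0\}$ is finite and nonempty.
\end{theorem}

\begin{proof}
Let $U$ be as stated.
It vanishes at sinks, and $\wh U^\flat_\nu=\bigoplus_{e\in E^1_\nu}U_{re}$ for all $\nu$.
A morphism $U^\flat\to\Lambda(W')$ is therefore the same as a family of linear maps $\theta:U_\nu\to W'\nu$ satisfying $\theta(u)=\sum_{e\in F}\theta(ue)e^*$.
By adjunction this gives a finite presentation of $\Pi(U^\flat)$.
If $\Pi(U^\flat)$ were projective, then $U$ would embed in a direct sum of copies of $L$, where it would lie in a bounded range of degrees.
All long paths would then kill $U$, contradicting $U=\sum_eUe$.

Conversely, let $W$ be simple, finitely presented and not projective.
Write $W=(\bigoplus_{i=1}^m\nu_iL)/K$, where $K$ has finitely many generators $x$, each satisfying $x=x\mu$ for a vertex $\mu$.
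Express their coordinates as combinations of monomials $pq^*$.
Choose a finite subgraph $(H^0,H^1)$ of $\Ga$ containing all the vertices and paths that occur.

\emph{Step 1: a flat bimodule.}
For $\mu\in H^0$ put $\epsilon_\mu:=\mu-\sum_{e\in H^1\cap E^1_\mu}ee^*$.
Let $\Ga_0$ be the graph $(H^0,H^1)$ with a new sink $\mu'$ and a new edge $t_\mu:\mu\to\mu'$ for each $\mu\in H^0$. Let $A_0$ be its quiver algebra.
Define an $(A_0,L)$-bimodule $M$ by $\mu M:=\mu L$ and $\mu'M:=\epsilon_\mu L$, where $e\in H^1$ acts by left multiplication and $t_\mu$ by inclusion.
It is projective over $L$.
For each $\mu\in H^0$, the edges $g$ of $\Ga_0$ induce a bijection
\begin{equation}\label{eq:M}
\bigoplus_{sg=\mu}(rg)M\to\mu M.
\end{equation}
Give $\mu M$ the grading of $L$, and give $\mu'M$ that grading lowered by one. Every edge of $\Ga_0$ then raises degrees by one.

Let $X$ be an $A_0$-module. Its standard projective resolution identifies $\Tor_1^{A_0}(X,M)$ with the kernel of
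$$\bigoplus_gX_{sg}\ot_\bk(rg)M\to\bigoplus_\alpha X_\alpha\ot_\bk\alpha M,\qquad v\ot z\mapsto v\ot gz-vg\ot z,$$
where $g$ and $\alpha$ run over the edges and vertices of $\Ga_0$.
The first term defines a map of degree one, which is injective by \eqref{eq:M}.
The second defines a map of degree zero.
Looking at the component of top degree shows that the kernel is trivial.
Hence $M$ is flat over $A_0$.

\emph{Step 2: $W$ is induced from a finitely presented $A_0$-module.}
Put $X_0=\bigoplus_i\nu_iA_0$, so that $X_0\ot_{A_0}M=\bigoplus_i\nu_iL$.
For a path $u$ of $\Ga_0$ starting in $H^0$, let $\bar u\in L$ be obtained by replacing $t_\mu$ with $\epsilon_\mu$. Extend this notation linearly to $X_0$.
If $y\in X_0\alpha$ for a vertex $\alpha$, then the image of $yA_0\ot M$ in $X_0\ot M$ is $\bar yL$.

Take $n$ larger than the lengths of all the paths $q$ above, and let $x=x\mu$ be one of the generators of $K$.
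Iterating \eqref{eq:M} gives $xL=\sum_ux\bar uL$, where $u$ runs over the paths of $\Ga_0$ from $\mu$ that have length $n$, or are shorter and end at a sink.
We have $e^*\epsilon_{se}=0$ for $e\in H^1$. Hence $q^*\bar u$ equals $\overline{u'}$ if $u=qu'$, and is zero otherwise.
Thus each $x\bar u$ is of the form $\bar y$ with $y\in X_0(ru)$.
The quotient $X$ of $X_0$ by these finitely many $y$ satisfies $X\ot_{A_0}M\simeq W$.

\emph{Step 3: conclusion.}
If $Y\subset X$ is projective, then $Y\ot M$ is a projective submodule of $W$ by Step 1, and so it is zero.
We may therefore replace $X$ by $X/Y$.
By the theorem of Ara and Brustenga we may assume that $X$ is finite-dimensional.
The submodule $\bigoplus_\mu X\mu'$ is projective because the $\mu'$ are sinks, so we may also assume that it is zero.

The vectors $\tilde v:=v\ot\mu$, with $\mu\in H^0$ and $v\in X\mu$, now generate $W$.
They satisfy $\tilde v\epsilon_\mu=vt_\mu\ot\epsilon_\mu=0$.
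For $e\in E^1_\mu$ we have $\tilde ve=\widetilde{ve}$ if $e\in H^1$, and $\tilde ve=\tilde v\epsilon_\mu e=0$ otherwise.
So these vectors span a nonzero finite-dimensional $A$-submodule of $W$. It is killed by the edges outside $H^1$, and its vectors satisfy $w=\sum_{e\in H^1}wee^*$.
Any simple submodule $U$ of it is as in the statement, and $W\simeq\Pi(U^\flat)$ by Theorem \ref{theo:simple}.
\end{proof}

\subsection{Moduli spaces}
Fix a nonzero finitely supported $d:E^0\to\N$, and let $E_d$ be the set of edges with $d_{se}d_{re}\neq0$.
For $F\subset E_d$, let $\cR_d(F)$ be the product over $e\in F$ of the affine $\bk$-spaces of $d_{se}\times d_{re}$ matrices.
The group $PG_d:=(\prod_\nu GL_{d_\nu})/\mathbf G_m$ acts on it by change of bases.
Let $\cR_d^{st}(F)$ be the open subscheme of absolutely simple representations. These are the representations for which the paths span the whole matrix algebra.

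We use the following result of King, taken with trivial stability parameter \cite{King94}; see \cite{HS20} for arbitrary fields.
\emph{If $F$ is finite, then $\cR_d^{st}(F)$ is a $PG_d$-torsor over a quasi-projective scheme $\cM_d(F)$.}
In particular, $\cM_d(F)$ is empty or a smooth variety of dimension $\sum_{e\in F}d_{se}d_{re}-\sum_\nu d_\nu^2+1$.

For finite $F$ consider the invariant open subscheme
$$\cR_{d,F}:=\cR_d^{st}(F)\times\cR_d(E_d\setminus F)\ \subset\ \cR_d^{st}(E_d).$$
These cover $\cR_d^{st}(E_d)$, since finitely many paths suffice to span a matrix algebra.
Each factor of $\cR_d(E_d\setminus F)$ is a linear representation of $PG_d$, so it descends to a vector bundle on $\cM_d(F)$.
Hence $\cR_{d,F}$ is a torsor over the fibre product $\cM_{d,F}$ of these bundles.
If $F\subset F'$, then $\cR_{d,F}$ is open and invariant in $\cR_{d,F'}$, so $\cM_{d,F}$ is open in $\cM_{d,F'}$.
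The union of the $\cM_{d,F}$ is thus a scheme $\cM_d$, over which $\cR_d^{st}(E_d)$ is a $PG_d$-torsor.

Set $\cM_d^L:=\cM_d$, except when $d$ is the dimension vector of some $S_\nu$ with $\nu$ regular. In that case we remove the closed point $S_\nu$.
The geometric assertions of Corollary \ref{cor:C} hold by construction.

\begin{theorem}\label{theo:moduli}
The classes of simple $L$-modules of finite $A$-dimension are in bijection with the points of $\bigsqcup_d\cM_d^L$ whose residue field is finite over $\bk$.
If $\bk$ is algebraically closed, those of $A$-dimension $d$ correspond to $\cM_d^L(\bk)$.
\end{theorem}

\begin{proof}
By Theorems \ref{theo:simple} and \ref{theo:dim}, it suffices to match the finite-dimensional simple $A$-modules with the points of finite degree of $\bigsqcup_d\cM_d$. The argument is classical.

A $PG_d$-torsor over a field is trivialised by a finite extension.
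So these points are the classes of pairs $(K,U')$, where $K/\bk$ is finite and $U'$ is a finite-dimensional absolutely simple $A\ot K$-module.
Two pairs are identified when they become isomorphic over a common finite extension.

Given $(K,U')$, choose a simple $A$-submodule $U\subset U'$.
Then $U'=\sum_{\lambda\in K}U\lambda$ is a direct sum of copies of $U$. Hence the class of $U$ depends only on the point.
The image $\bar A$ of $A$ in $\End_\bk(U)$ is a finite-dimensional simple algebra. Let $Z$ be its centre.
It acts on $U'$ through $\End_{A\ot K}(U')=K$, so $U'$ is the unique simple module of the central simple algebra $\bar A\ot_ZK$.
It follows that two pairs over $K_1$ and $K_2$ giving the same $U$ become isomorphic over any residue field of $K_1\ot_ZK_2$.
Finally, every $U$ arises from a pair: take for $K$ a finite extension of $Z$ that splits $\bar A$.
If $\bk$ is algebraically closed, then $K=\bk$ and $U'=U$.
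\end{proof}

\section{Extending to Cuntz--Pimsner rings}\label{sec:CP}

\subsection{Systems and their rings}
We follow Carlsen and Ortega \cite{CO11}.
Let $R$ be a ring with local units, let $P,Q$ be unital $R$-bimodules, and let $\psi:P\ot_RQ\to R$ be a bimodule map.
We need only one half of their condition (FS): for every finite subset of $P$ there are finitely many $q_i'\in Q$ and $p_i'\in P$ such that
\begin{equation}\label{eq:FS}
p=\sum_i\psi(p\ot q_i')p_i'\quad\text{for all $p$ in that subset.}
\end{equation}
Let $J\subset R$ be an ideal such that every $x\in J$ admits finitely many $q_i\in Q$ and $p_i\in P$ with
\begin{equation}\label{eq:J}
xq=\sum_iq_i\psi(p_i\ot q)\quad\text{for all }q\in Q.
\end{equation}
The \emph{relative Cuntz--Pimsner ring} $\cO$ is generated by the ring $R$ and the bimodules $P,Q$. Its relations are $pq=\psi(p\ot q)$, and $x=\sum_iq_ip_i$ whenever $x\in J$ satisfies \eqref{eq:J}.
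In this section $A$ denotes the tensor ring $\bigoplus_{n\geq0}Q^{\ot n}$.

Examples include Leavitt and Cohn path algebras over commutative unital rings and corner skew Laurent rings \cite{CO11}, as well as the Leavitt path algebras of normal labelled spaces \cite[Theorem 5.3]{BCGW21}.

\subsection{Modules with germs}
Let $\cB$ be the category of pairs $V=(V^\circ,\wh V)$ of unital $R$-modules equipped with $R$-linear maps
$$c:V^\circ\to\wh V,\qquad \wh V\ot_RQ\to V^\circ,\ y\ot q\mapsto yq,\qquad V^\circ\ot_RP\to\wh V,\ v\ot p\mapsto vp,$$
such that
\begin{equation}\label{eq:CPaxioms}
(vp)q=v\psi(p\ot q),\qquad yx=\sum_i(yq_i)p_i\ \text{ whenever $x\in J$ satisfies \eqref{eq:J}.}
\end{equation}
This is an abelian category in which kernels and colimits are computed componentwise.
The formula $v\cdot q:=c(v)q$ makes $V^\circ$ an $A$-module.
An $A$-submodule $U\subset V^\circ$ generates $\langle U\rangle=(U,c(U)+UP)$, so \eqref{eq:gen} holds.
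The functor $\Lambda(W):=(W,W)$, with $c=\id$, is exact and identifies $\Rep(\cO)$ with the objects whose caret map $c$ is bijective.

\begin{theorem}\label{theo:CP}
The functor $\Lambda$ has a left adjoint $\Pi$.
With the definitions of Section \ref{sec:complete}, Propositions \ref{prop:Pi}, \ref{prop:complete} and \ref{prop:S} and Theorems \ref{theo:main} and \ref{theo:lattice} hold with $\cB$ and $\cO$ in place of $\Rep(B)$ and $L$.
The classes of simple modules in $\Rep_\cS(\cO)$ are in bijection with the classes of simple $A$-modules $U$ satisfying $UQ\neq0$ or $UJ=0$.
\end{theorem}

\begin{proof}
For an $R$-module $X$, pair $X\ot_RP$ with $Q$ by $\langle v\ot p,q\rangle:=v\psi(p\ot q)\in X$.
By \eqref{eq:FS}, each $z\in X\ot_RP$ can be written as $\sum_i\langle z,q_i'\rangle\ot p_i'$.
So $z=0$ as soon as $\langle z,q\rangle=0$ for all $q$.
It follows that $-\ot_RP$ is exact, and that $V^\circ\ot_RP\to\wh V$ is injective for every $V\in\cB$.
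The cokernel $V^\infty$ of this map is therefore an exact functor of $V$ commuting with colimits.

Put $(TV)^\circ:=\wh V$, and let $\wh{TV}$ be the quotient of $\wh V\oplus(\wh V\ot_RP)$ by the relations $[vp]=[c(v)\ot p]$.
The caret map is $y\mapsto[y]$, and
$$y\bullet p:=[y\ot p],\qquad[y]\bullet q:=c(yq),\qquad[y\ot p]\bullet q:=y\psi(p\ot q).$$
The action of $q$ sends both sides of a relation to $c(v)\psi(p\ot q)$, so it is well-defined.
The first axiom of \eqref{eq:CPaxioms} holds by definition.
For the second, let $x\in J$ satisfy \eqref{eq:J}. Then
$$[y]x=\sum_i[(yq_i)p_i]=\sum_i[c(yq_i)\ot p_i]=\sum_i([y]\bullet q_i)\bullet p_i.$$
Moreover, $px$ and $\sum_i\psi(p\ot q_i)p_i$ pair equally with every $q$ by \eqref{eq:J}, so they are equal by \eqref{eq:FS}.
This gives the second axiom on $[y\ot p]$.
Thus $T$ is an endofunctor of $\cB$, and the maps $v\mapsto c(v)$ and $y\mapsto[y]$ define a natural morphism $\eta_V:V\to TV$.

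As before, $\eta_V$ is an isomorphism on germs, and $TV$ is generated by $(TV)^\circ$. The sequence \eqref{eq:germT} becomes
$$0\to\wh V\ot_RP\to\wh{TV}\to V^\infty\to0.$$
Since $-\ot_RP$ is exact, the proof of Proposition \ref{prop:T} applies with $c\ot\id_P$ in place of $\bigoplus_ec_{re}$.
The construction of $\Pi$ and the proofs of the five listed results used only Proposition \ref{prop:T}, the identity \eqref{eq:gen}, and the properties of $\Lambda$ stated above.
They therefore apply to $\cB$.

It remains to list the nondegenerate simple objects of $\cB$.
By \eqref{eq:CPaxioms}, the objects with $V^\circ=0$ are the $R/J$-modules, and they are nondegenerate.
The simple ones account for the simple $A$-modules with $UQ=0=UJ$.

For any $A$-module $U$, map $U$ and $U\ot_RP$ to $\Hom_R(Q,U)$ by $u\mapsto(q\mapsto u\cdot q)$ and $z\mapsto\langle z,-\rangle$.
Let $\wh U^\flat$ be the sum of the two images, with $Q$ acting by evaluation.
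By \eqref{eq:J} this defines an object $U^\flat$ of $\cB$.
It is generated by $U$, and each of its nonzero subobjects meets $U$. So it is simple when $U$ is.
Conversely, if $V$ is simple and $U=V^\circ\neq0$, then $U$ is simple by \eqref{eq:gen}, and $y\mapsto(q\mapsto yq)$ gives an isomorphism $V=\langle U\rangle\to U^\flat$.
Finally, the kernel of the caret map of $U^\flat$ is the $A$-submodule $\{u:\ u\cdot Q=0\}$.
Hence a simple $U^\flat$ is nondegenerate exactly when $UQ\neq0$.
\end{proof}

\section{Examples and known simple modules}

We return to graphs.

\subsection{Chen modules at infinite emitters and induced modules}
By adjunction, $N_\nu=\Pi(G_\nu)$ is the universal $L$-module generated by a vector at $\nu$ that is killed by all edges.
It is thus the simple module $S_{\nu\infty}$ spanned by the paths ending at the infinite emitter $\nu$ \cite{AR14,Rangaswamy15}.
These modules were noted in \cite[Section 5.2]{BW24} to be out of reach of the methods used there.
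They also measure exactly the failure of induction to preserve simplicity.

\begin{proposition}\label{prop:induced}
For an $A$-module $U$, let $U_\nu^{\mathrm{fin}}\subset U_\nu$ be the space of vectors killed by all but finitely many edges.
There is an exact sequence
$$0\to\bigoplus_{\nu\text{ infinite emitter}}U_\nu^{\mathrm{fin}}\ot_\bk N_\nu\to U\ot_AL\to\Pi(U^\flat)\to0.$$
\end{proposition}

\begin{proof}
Define $U^\sharp$ like $U^\flat$, except at the infinite emitters. There take $\wh U^\sharp_\nu=U_\nu\oplus\bigoplus_{e\in E^1_\nu}U_{re}$, where $c_\nu,b_e$ are the inclusions and $(u,(u_e)_e)a_f=uf+u_f$.
The functor $U\mapsto U^\sharp$ is left adjoint to $V\mapsto V^\circ$.
Composing adjunctions gives $\Pi(U^\sharp)\simeq U\ot_AL$.
The kernel of the natural surjection $U^\sharp\to U^\flat$ is spanned by the $(u,(-ue)_e)$ with $u\in U_\nu^{\mathrm{fin}}$, so it is $\bigoplus_\nu U_\nu^{\mathrm{fin}}\ot G_\nu$.
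Apply the exact functor $\Pi$.
\end{proof}

\subsection{The infinite bouquet}
Let $\Ga$ have one vertex $\nu$ and loops $e_i$, $i\in\N$.
The simple $L$-modules of $A$-dimension one are parameterised by the whole space of sequences $\bk^\N$.
The origin, which is missing for a finite bouquet, is $N_\nu$.
The sequences with exactly one nonzero term give the twisted Chen modules of the rays $e_i^\infty$ \cite{Chen15}.
The nonzero finitely supported sequences give the modules that are finitely presented and not projective.

\subsection{Why germs are needed}

\begin{example}\label{ex:restriction}
For the infinite bouquet, let $W$ have a basis $[p]$ indexed by all paths, with
$$[p]e_i^*=[e_ip],\qquad[e_ip]e_l=\delta_{i,l}[p],\qquad[\nu]e_l=\delta_{1,l}[\nu].$$
The vectors $[p]-[pe_1]$ span a copy of $N_\nu$, and the quotient is the Chen module $C$ of $e_1^\infty$.
The $[p]$ with $p$ not ending in $e_1$ span a complementary $A$-submodule.
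Hence $W\simeq N_\nu\oplus C$ over $A$.
However, $W$ is generated by a vector fixed by $e_1$, whereas $e_1$ is locally nilpotent on $N_\nu$.
So $\Hom_L(W,N_\nu)=0$, and $W\not\simeq N_\nu\oplus C$ over $L$.
\end{example}

\begin{example}\label{ex:germ}
Let $\Ga$ have two vertices and edges $e_i:\nu\to\omega$, $i\in\N$.
For $\lambda\in\bk^\N$, let $W_\lambda$ have basis $z$ at $\omega$ and $y,ze_i^*$ at $\nu$, with $ye_i=\lambda_iz$.
The $A$-submodules $\bk y+\bk z$ and $\bk(y+ze_1^*)+\bk z$ both generate $W_\lambda$, but their intersection does not.
So there is no smallest generating $A$-submodule.
The $B$-module $V=\Sigma\Lambda(W_\lambda)$ does exist. It has $V_\nu=0$, $V_\omega=\bk z$, and one germ at $\nu$, which is sent to the class of $\lambda$ in $\bk^\N/\bk^{(\N)}$.
By Theorem \ref{theo:main}, this class, up to a nonzero scalar, is a complete invariant of $W_\lambda$.
\end{example}

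\section{Comparison with earlier work}

\subsection{Finite and row-finite graphs}
Completeness, fullness, nondegeneracy, the $A$-dimension and the plan of the proof of Theorem \ref{theo:main} come from \cite{BW24}.
For finite graphs and finitely presented modules of finite length, smallest generating submodules and the length formula go back to \cite{Ara04,AB10}.
Theorem \ref{theo:fp} for finite graphs also follows from \cite{AB10}, and our proof relies on that paper.
The localisation picture is due to \cite{AB10,AS21} for finite graphs and to \cite{KO20} for row-finite ones.
Descriptions by universal localisation are known for other algebras under finiteness assumptions on the bimodule \cite{Cortinas23,MRY26}.
A $C^*$-algebraic counterpart of \cite{BW24}, with moduli spaces for row-finite graphs, is developed in \cite{BSW26}.

\subsection{Infinite emitters}
\'Anh constructs simple modules from quiver representations and computes their endomorphism rings, also for graphs that are not finite \cite{Anh26}. These constructions overlap with the existence part of Theorem \ref{thm:B}(1).
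The non-simple induced modules that he proposes for further study are described by Proposition \ref{prop:induced}.

For a countable graph one could instead replace each infinite emitter by an infinite tail \cite{AA08} and apply \cite{BW24} to the resulting row-finite graph.
This does not give Theorem \ref{thm:A}.
Indeed, $N_\nu$ then becomes the Chen module of the tail, which is an irrational ray and so falls outside the class $\cS$ of the new graph.
Furthermore, no row-finite replacement exists when a vertex emits uncountably many edges \cite{AR12}.

\subsection{Scope of the method}
The new ingredients are the category of representations with germs and the exact growth functor on it.
Once these are available, the formal arguments are those of \cite{Gabriel62,Kelly80,BW24}.
Gluing data by factoring a canonical map is an idea familiar from MacPherson and Vilonen \cite{MV86}, and $U^\flat$ plays the role of an intermediate extension.

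Two limitations of \cite{BW24} remain.
Corollary \ref{cor:C} is a statement about points, and we do not treat families of $L$-modules.
Simple $L$-modules with zero $A$-socle, such as the Chen modules of irrational rays, are covered by Theorem \ref{thm:A}(1) and Theorem \ref{theo:lattice}(1), but they have no smallest complete submodule and we do not classify them.

\begin{thebibliography}{BCGW21}

\bibitem[AAS17]{AAS17} G.~Abrams, P.~Ara and M.~Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem[AA05]{AA05} G.~Abrams and G.~Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra 293 (2005).

\bibitem[AA08]{AA08} G.~Abrams and G.~Aranda Pino, \emph{The Leavitt path algebras of arbitrary graphs}, Houston J. Math. 34 (2008).

\bibitem[AbR12]{AR12} G.~Abrams and K.~M.~Rangaswamy, \emph{Row-finite equivalents exist only for row-countable graphs}, Contemp. Math. 562 (2012).

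\bibitem[\'Anh26]{Anh26} P.~N.~\'Anh, \emph{Leavitt path algebras and their representations}, arXiv:2601.00861.

\bibitem[\'AS21]{AS21} P.~N.~\'Anh and M.~F.~Siddoway, \emph{Leavitt path algebras as flat bimorphic localizations}, arXiv:2108.11987.

\bibitem[Ara04]{Ara04} P.~Ara, \emph{Finitely presented modules over Leavitt algebras}, J. Pure Appl. Algebra 191 (2004).

\bibitem[AB10]{AB10} P.~Ara and M.~Brustenga, \emph{Module theory over Leavitt path algebras and $K$-theory}, J. Pure Appl. Algebra 214 (2010); arXiv:0905.3827.

\bibitem[AMP07]{AMP07} P.~Ara, M.~A.~Moreno and E.~Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory 10 (2007).

\bibitem[ArR14]{AR14} P.~Ara and K.~M.~Rangaswamy, \emph{Finitely presented simple modules over Leavitt path algebras}, J. Algebra 417 (2014).

\bibitem[BCGW21]{BCGW21} G.~Boava, G.~G.~de Castro, D.~Gon\c{c}alves and D.~W.~van Wyk, \emph{Leavitt path algebras of labelled graphs}, arXiv:2106.06036.

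\bibitem[BSW26]{BSW26} A.~Brothier, A.~Sims and D.~Wijesena, \emph{Classification of representations of higher-rank graph $C^*$-algebras}, arXiv:2604.15883.

\bibitem[BW24]{BW24} A.~Brothier and D.~Wijesena, \emph{Moduli of representations of Leavitt path algebras}, arXiv:2412.09163.

\bibitem[CO11]{CO11} T.~M.~Carlsen and E.~Ortega, \emph{Algebraic Cuntz--Pimsner rings}, Proc. Lond. Math. Soc. 103 (2011).

\bibitem[Che15]{Chen15} X.-W.~Chen, \emph{Irreducible representations of Leavitt path algebras}, Forum Math. 27 (2015).

\bibitem[Cor23]{Cortinas23} G.~Corti\~nas, \emph{Exel--Pardo algebras with a twist}, arXiv:2309.14325.

\bibitem[Gab62]{Gabriel62} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962).

\bibitem[HS20]{HS20} V.~Hoskins and F.~Schaffhauser, \emph{Rational points of quiver moduli spaces}, Ann. Inst. Fourier 70 (2020); arXiv:1704.08624.

\bibitem[Jon18]{Jones18} V.~F.~R.~Jones, \emph{A no-go theorem for the continuum limit of a periodic quantum spin chain}, Comm. Math. Phys. 357 (2018).

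\bibitem[Kel80]{Kelly80} G.~M.~Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. 22 (1980).

\bibitem[Kin94]{King94} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

\bibitem[K\"O20]{KO20} A.~Ko\c{c} and M.~\"Ozayd{\i}n, \emph{Representations of Leavitt path algebras}, J. Pure Appl. Algebra 224 (2020).

\bibitem[MV86]{MV86} R.~MacPherson and K.~Vilonen, \emph{Elementary construction of perverse sheaves}, Invent. Math. 84 (1986).

\bibitem[MRY26]{MRY26} R.~Meyer, F.~Rodatz and T.~Yusof, \emph{A bicategorical perspective on Steinberg algebras}, arXiv:2606.21952.

\bibitem[Ran15]{Rangaswamy15} K.~M.~Rangaswamy, \emph{On simple modules over Leavitt path algebras}, J. Algebra 423 (2015).

\end{thebibliography}

\end{document}
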